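\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Rigidity and blow-ups of mixed type in generalized complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bailey, Cavalcanti and van der Leer Dur\'an constructed blow-ups of generalized Poisson submanifolds and of generalized Poisson transversals, and asked about the submanifolds in between. We prove that a compact connected generalized complex submanifold can be blown up if and only if it belongs to one of these two classes, provided that the type is constant around it and that one of its symplectic leaves is compact and without holonomy. The blow-down map is not assumed to be holomorphic, and the blow-up may change type. Examples show that none of the three provisos can be dropped. The main tool is a stability theorem for symplectic leaves under surgery. It also shows that points with semisimple isotropy cannot be blown up, and that a connected generalized complex manifold which equals $\R^{2m}\times\C^k$ at infinity, with $m,k\geq 1$, is isomorphic to $\R^{2m}\times \C^k$.
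\end{abstract}

\tableofcontents

\section{Introduction}

Every compact complex submanifold of a complex manifold can be blown up, and so can every compact symplectic submanifold of a symplectic manifold. The two operations have different characters. The first comes with a holomorphic blow-down map, whereas the second is a surgery, which replaces a small neighborhood of the submanifold and leaves the rest untouched.

Generalized complex geometry \cite{Gu} contains both settings. Its first blow-ups were constructed by Cavalcanti and Gualtieri \cite{CG} in dimension four. Bailey, Cavalcanti and van der Leer Dur\'an \cite{BCL} then treated two classes of submanifolds in every dimension. For a \textsl{generalized Poisson submanifold}, whose normal directions are complex, they defined a canonical blow-up and showed, using work of Polishchuk \cite{Po}, that the structure lifts to it exactly when the conormal Lie algebras are degenerate. For a compact \textsl{generalized Poisson transversal}, whose normal directions are symplectic, they constructed a blow-up by surgery. They asked whether submanifolds with normal directions of both kinds can be blown up, and used the parity of the Euler characteristic to exclude one case, that of a point in a compact four-manifold of type $1$. Later work has dealt with generalized K\"ahler blow-ups \cite{L}, blowing down \cite{BCL2}, stable structures \cite{CW} and weighted Poisson blow-ups \cite{LMPZ}. As far as we know, the question of mixed normal directions has remained open, even for the origin of $\R^2\times\C^2$ or $\R^4\times \C$.

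\medskip
\noindent
Here we ask whether the two classes of \cite{BCL} are the only ones. We use the weak notion of blow-up: any generalized complex structure on the differentiable blow-up is allowed, as long as it agrees with the given one outside a small neighborhood of the submanifold. Our main result is Theorem \ref{main}. \textsl{Let $Y$ be a compact connected generalized complex submanifold, around which the type is constant, and suppose that one symplectic leaf of $Y$ is compact and has trivial holonomy in the ambient manifold. Then $Y$ can be blown up if and only if it is a generalized Poisson submanifold or a generalized Poisson transversal.} The condition on the leaf is automatic for points, for submanifolds of complex type and for simply connected submanifolds of symplectic type. The statement without hypotheses is false: if constant type, compactness of the leaf or triviality of its holonomy is omitted, there are submanifolds of mixed type which can be blown up.

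The same method gives two further results. Theorem \ref{rigid} says that \textsl{for $m,k\geq1$, every connected manifold obtained from $\R^{2m}\times\C^k$ by a compactly supported surgery is isomorphic to $\R^{2m}\times\C^k$}. This resembles Gromov's characterization of symplectic $\R^4$ \cite{Gr}, but it holds in all dimensions and needs no minimality assumption. Theorem \ref{semisimple} concerns type change, and says that \textsl{a point with nonzero semisimple isotropy Lie algebra cannot be blown up}. For such a point of complex type, the degeneracy criterion of \cite{BCL} excludes only a holomorphic blow-down map. We do not obtain a criterion for all points at which the type changes.

The proofs follow a family of compact leaves from the region where nothing was changed into the region of the surgery. Controlling such a family by its volume goes back to Edwards, Millett and Sullivan \cite{EMS}. Related global stability theorems were proved by Brunella \cite{Bru} for transversely holomorphic foliations of codimension one and by Pereira \cite{Pe} on K\"ahler manifolds, and the latter was applied to Poisson geometry in \cite{DPPT}. In our setting the volume bound comes from Bailey's observation \cite{Ba2} that the symplectic class of the leaves varies pluriharmonically. The main difficulty is that the leaves may run into a type change locus created by the surgery. We show that they would then acquire Du Val singularities, whose vanishing cycles have periods that the original manifold cannot match.

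\medskip
\noindent
Section \ref{sec:gcg} collects the background. Section \ref{sec:blow} begins with the definition of a blow-up and with the classification of the submanifolds for which the blow-down map can be holomorphic. We study leaves of finite volume in Section \ref{sec:leaves} and prove the stability theorem in Section \ref{sec:stab}. It is applied to submanifolds of mixed type in Section \ref{sec:mixed} and to semisimple points in Section \ref{sec:ss}. Section \ref{sec:ex} contains the counterexamples.

\section{Generalized Complex Manifolds}
\label{sec:gcg}

We use the conventions of \cite{Gu,BCL}. Let $M$ be a manifold of dimension $2n$ with a closed real $3$--form $H$, and put $\T M=TM\oplus T^*M$. A \textsl{generalized complex structure} is an orthogonal complex structure $\J$ on $\T M$ whose $(+i)$--eigenbundle $L$ is closed under the Courant bracket. Equivalently, it is a line bundle of forms which pointwise are generated by
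\begin{align*}
\rho=e^{B+i\omega}\wedge\Omega, \qquad \omega^{n-\deg\Omega}\wedge\Omega\wedge\bar\Omega\neq0,
\end{align*}
with $\Omega$ decomposable, and whose local generators satisfy $d\rho+H\wedge\rho=\iota_X\rho+\xi\wedge\rho$ for some $X+\xi$. The degree of $\Omega$ is the \textsl{type}. The component $\pi:T^*M\to TM$ of $\J$ is a Poisson structure of corank twice the type. By a \textsl{leaf} we mean a symplectic leaf of $\pi$. Its symplectic form is the restriction of $\omega$, and volumes of leaves are symplectic volumes.

A map $\varphi:M_1\to M_2$, together with a $2$--form $B$ such that $\varphi^*H_2=H_1+dB$, relates $X+\varphi^*\eta-\iota_XB$ to $\varphi_*X+\eta$. It is \textsl{holomorphic} if $\J_1$ and $\J_2$ take related elements to related elements, and an \textsl{isomorphism} if moreover $\varphi$ is a diffeomorphism.

A submanifold $Y$ is \textsl{generalized complex} if the pull-back of $L$ as a Dirac structure is smooth and defines a generalized complex structure on $Y$. The second condition reads
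\begin{align}
\J N^*Y\cap (N^*Y)^\perp\subset N^*Y,\qquad\text{where } (N^*Y)^\perp=TY\oplus T^*M|_Y.
\label{sub}
\end{align}
One calls $Y$ a \textsl{generalized Poisson submanifold} if $\J N^*Y=N^*Y$, and a \textsl{generalized Poisson transversal} if the left side of (\ref{sub}) is zero. In the first case $\pi$ makes $N^*Y$ a bundle of complex Lie algebras. It is \textsl{degenerate} if $[x,y]z+[y,z]x+[z,x]y=0$ in the complex symmetric square of each fiber.

\begin{thm}[\cite{Ba}]
Every point of $M$ has a neighborhood isomorphic to $D\times V$, where $D$ is a ball in some $(\R^{2j},\omega_{st})$ and $V$ is a ball in $\C^{n-j}$ with a holomorphic Poisson structure $\sigma$. The point corresponds to $(0,0)$, and $\sigma(0)=0$.
\end{thm}

\noindent
We call $D\times V$ a \textsl{chart}, and we shrink it so that $\sigma$ is bounded. Suppose that $M$ is connected. The charts show that the type takes its minimum $k$, the \textsl{generic type}, on a dense, open and connected set. We always write $Z$ for the complement of this set. In a chart we write $\dim_\C V=d+k$, so that $d$ is the generic rank of $\sigma$ and
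\begin{align*}
Z=D\times Z_V,\qquad Z_V=\{\sigma^{d/2}=0\}.
\end{align*}
The leaves in the chart are the products of $D$ with the leaves of $\sigma$. The latter carry holomorphic symplectic forms $\varpi$, and on them $\omega$ is a fixed nonzero multiple of $\im\varpi$. Up to constant factors, the volume density of a leaf of $\sigma$ in $V\setminus Z_V$ is therefore
\begin{align}
\big|\varpi^{d/2}\wedge\bar\varpi^{d/2}\big|=|\sigma^{d/2}|^{-2}\,d\!\vol_{\rm Eucl}.
\label{density}
\end{align}
Dimensions of analytic subsets of $V$ will be complex dimensions.

A map $f$ from $M$ to a complex manifold $X$ is a \textsl{Casimir map} if $f^*T^{*1,0}X\subset L$. In a chart this means that $f$ is independent of $D$, holomorphic on $V$ and constant on the leaves of $\sigma$. On $M\setminus Z$ the leaves are locally the fibers of Casimir submersions to $\C^k$, and two such submersions differ by a biholomorphism. In particular, holonomy maps are holomorphic.

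We will also use manifolds with boundary. The boundary is always assumed to be transverse to all leaves, so that the leaves are connected manifolds with boundary.

\begin{defn}
Let $Q$ be a generalized complex manifold with boundary, of constant type $k$. A \textsl{fibration} is a proper Casimir submersion $f:Q\to X$, with connected fibers $F_x$, onto a complex manifold of dimension $k$. A \textsl{period} of $f$ is a locally defined function $x\mapsto\int_{c_x}\omega$, where $c_x\in H_2(F_x;\R)$ is locally constant.
\end{defn}

\noindent
A fibration is a fiber bundle whose fibers are the leaves. The first assertion below is essentially contained in \cite{Ba2}.

\begin{lem}
\label{periods}
The periods of a fibration $f:Q\to X$ are real analytic. If a second fibration $\wt f:\wt Q\to X$ coincides with $f$ near the boundary, as do the two pairs $(H,\J)$, then $\vol\wt F_x-\vol F_x$ is real analytic in $x$.
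\end{lem}

\begin{proof}
We may take $X$ to be a ball with coordinates $z^i$. Let $\I$ be the ideal of forms generated by the pull-backs of the $dz^i$. The structure on $Q$ is given by $e^\beta\wedge\Omega$, where $\Omega=dz^1\wedge\dots\wedge dz^k$. The complex $2$--form $\beta$ is unique modulo $\I$, so it can be chosen globally. Multiply the integrability condition by $e^{-\beta}$. The left side becomes $(d\beta+H)\wedge\Omega$, of degree $k+3$, while the right side has degrees $k\pm1$. Hence
\begin{align}
d\beta+H\in\I.
\label{beta}
\end{align}
On a fiber $H=-d\operatorname{Re}\beta$, and $Q$ retracts onto a fiber, so $H=db$ with $b$ real. Then $\beta+b$ is closed on the fibers and $d(\beta+b)=\sum dz^i\wedge\gamma_i$. The function $\int_{c_x}(\beta+b)$ has differential $\sum\big(\int_{c_x}\gamma_i\big)dz^i$, so it is holomorphic. Its imaginary part is the period.

For the second assertion choose the forms $\beta$ on $Q$ and $\wt Q$ to agree on a common fiberwise collar. On both manifolds pull back $\beta$ and $H$ by a fiber-preserving map which retracts a smaller collar onto the boundary and is the identity outside the collar. This changes neither (\ref{beta}) nor the fiber integrals of $(\im\beta)^{n-k}$. The new forms glue to smooth forms on $\wt Q\cup_\partial Q$, a bundle with closed oriented fibers $\wt F_x\cup(-F_x)$. The argument above used only (\ref{beta}), so the class of $\im\beta$ on these fibers is real analytic in $x$. Its top power is $(n-k)!\,(\vol\wt F_x-\vol F_x)$.
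\end{proof}

\section{Blow-ups and surgeries}
\label{sec:blow}

Let $Y\subset M$ be a closed submanifold of codimension $2l>0$. A \textsl{holomorphic ideal} for $Y$ is an ideal of smooth complex functions with zero set $Y$, locally generated along $Y$ by the components of a submersion to $\C^l$. As shown in \cite{BCL}, it determines a smooth blow-up $p:\wt M\to M$, locally modelled on the blow-up of the origin in $\C^l$. We write $E=p^{-1}(Y)=\mathbb{P}(NY)$.

\begin{defn}
\label{def}
Let $K$ be a compact subset of the interior of $M$. A \textsl{surgery supported in $K$} is a generalized complex manifold $\wt M$ with a compact subset $\wt K$ and an identification $\wt M\setminus\wt K=M\setminus K$ preserving $H$ and $\J$. We require that $(C\setminus K)\cup\wt K$ be a compact neighborhood of $\wt K$ whenever $C$ is a compact neighborhood of $K$.

A compact submanifold $Y$ \textsl{can be blown up} if for every compact neighborhood $K$ of $Y$ there are a holomorphic ideal for $Y$ and a structure $(\wt H,\wt\J)$ on the associated blow-up which equals the pull-back of $(H,\J)$ outside $\wt K=p^{-1}(K)$.
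\end{defn}

\noindent
Nothing is assumed about $\wt\J$ on $\wt K$. One gains no generality by allowing a $2$--form in the identification, since it can be absorbed by a cut-off after slightly enlarging $K$. In this language the constructions of \cite{BCL} read as follows.

\begin{thm}[\cite{BCL}]
\label{known}
i) A generalized Poisson submanifold $Y$ has a canonical holomorphic ideal. The associated blow-up admits a generalized complex structure making $p$ holomorphic precisely when $N^*Y$ is degenerate.

\noindent
ii) A compact generalized Poisson transversal can be blown up.\footnote{The construction in \cite{BCL} is a symplectic cut of arbitrarily small radius. A radial rescaling identifies it with the blow-up for the ideal given by a tubular neighborhood.}
\end{thm}

\noindent
Surgeries cannot be avoided if one wants to go beyond part i), as we now show.

\begin{prop}
Let $Y$ be any closed submanifold of codimension $2l\geq4$, with any holomorphic ideal. If $p$ is holomorphic for some generalized complex structure on $\wt M$, then $Y$ is a generalized Poisson submanifold and $N^*Y$ is degenerate.
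\end{prop}

\begin{proof}
A point $e\in E$ is a complex line in some $N_yY$. The elements of $\T_yM$ related to $0\in\T_e\wt M$ form the annihilator of this line in $N^*_yY$, so the annihilator is $\J$--invariant. Since $l\geq2$, these annihilators span $N_y^*Y$. Thus $Y$ is generalized Poisson.

In a chart we then have $Y=D\times C$ for a complex Poisson submanifold $C\subset V$. Transform the structure on $\wt M$ so that the $2$--form accompanying $p$ vanishes. The preimage $\wt V$ of $\{0\}\times V$ is a submanifold transverse to $E$. On $\wt V\setminus E$ the complex structure of $V$ is, up to sign, the restriction of the component $T\wt M\to T\wt M$ of $\wt\J$. By continuity it extends to a complex structure on $\wt V$. Since $\wt V$ is a fiber of a Poisson map to the symplectic manifold $D$, it inherits a smooth Poisson structure. Hence $\sigma$ lifts to $\wt V$.

Now $E\cap\wt V$ is a smooth complex hypersurface, and $dp$ maps its normal lines injectively to $NC$. So the ideal of $C$ pulls back to the ideal of this hypersurface, and $\wt V$ maps holomorphically to the complex blow-up of $C$. This map is injective and proper with dense image, so it is biholomorphic. By \cite{Po}, see also \cite[Section 3.1]{BCL}, $\sigma$ lifts to the complex blow-up only if $N^*C$ is degenerate.
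\end{proof}

\subsection{Leaves of finite volume}
\label{sec:leaves}

We will need the following results from complex analysis.
\begin{itemize}
\item[(A)] (Bishop \cite{Bi}.) Let $T\subset V$ be a proper analytic subset. A pure-dimensional analytic subset of $V\setminus T$ of finite Euclidean volume has analytic closure in $V$.
\item[(B)] (Grothendieck \cite[Exp.~XIII]{SGA}, see also \cite[Ch.~19]{BS}.) Suppose that the zero set of $k$ holomorphic germs on $(\C^{d+k},0)$ is the union of two analytic germs, neither containing the other. Then these meet in dimension at least $d-1$.
\item[(C)] (Scheja \cite{Sch}.) If $T$ is an analytic subset of codimension at least $4$ in a ball $V$, then $H^1(V\setminus T,\OO)=H^2(V\setminus T,\OO)=0$.
\item[(D)] (Laufer \cite{La}, see also \cite{Du}.) Let $g:(\C^3,0)\to(\C,0)$ have an isolated critical point, and put $dy=dy^1\wedge dy^2\wedge dy^3$. If the residue form $dy/dg$ is square integrable on $\{g=0\}$ near $0$, then the singularity is a Du Val singularity. In suitable coordinates $g$ is then a polynomial of multiplicity $2$, homogeneous of degree $1$ for positive weights $q_i$, and $\mu=q_1+q_2+q_3-1$ lies in $(0,\frac12]$.
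\item[(E)] (Brieskorn \cite{Bri}, see also \cite[Ch.~12]{AGV}.) For such a polynomial, the forms $y^\alpha dy/dg$, with $y^\alpha$ running through a monomial basis of the Milnor algebra, give a basis of $H^2(\{g=1\};\C)$. In particular $dy/dg$ is not exact on $\{g=1\}$.
\end{itemize}

\noindent
In this subsection $M$ is connected, without boundary and of generic type $k\geq1$. Let $f:V\to\C^k$ be a Casimir map in a chart. Outside $Z_V$ and the critical set of $f$, the multivectors $\sigma^{d/2}$ and $\iota_{df^1\wedge\dots\wedge df^k}(\partial_1\wedge\dots\wedge\partial_{d+k})$ both span the top exterior power of the tangent space to the leaves. If the two sets have codimension at least $2$, Hartogs' theorem applied to the ratio and its inverse gives
\begin{align}
\sigma^{d/2}=u\cdot\iota_{df^1\wedge\dots\wedge df^k}(\partial_1\wedge\dots\wedge\partial_{d+k})
\label{jac}
\end{align}
with $u$ holomorphic and nowhere zero.

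\subsubsection{The closure of a leaf}

Let $S\subset M\setminus Z$ be a union of leaves of finite total volume. The plaques of a small foliation chart have volume bounded below, so only finitely many of them lie in $S$. Hence $S$ is a closed submanifold of $M\setminus Z$.

\begin{prop}
\label{closure}
Let $f$ be a germ along $S$ of a Casimir submersion to $\C^k$, with $f|_S=0$. Then $f$ extends to a Casimir map on a neighborhood $W$ of $\overline S$, with $f^{-1}(0)=\overline S$, such that
\begin{itemize}
\item[i)] the critical set of $f$ is $Z\cap W$;
\item[ii)] in each chart contained in $W$, the set $Z_V$ meets each fiber of $f$ in dimension at most $d-2$.
\end{itemize}
\end{prop}

\begin{proof}
An extension near a point of $\overline S$ is unique by the identity theorem. It therefore suffices to work in a chart centered at a point of $\overline S\cap Z$. By (\ref{density}) and (A) we have $\overline S=D\times A$, where $A\subset V$ is analytic of pure dimension $d$ and $A\setminus Z_V$ is smooth and dense in $A$.

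\smallskip
\noindent\textsl{Step 1: $\dim(A\cap Z_V)\leq d-2$.}
Let $I$ be the ideal generated by the coefficients of $\sigma^{d/2}$. Hamiltonian vector fields preserve $\sigma$, so they preserve $I$. Let $\nu$ be the normalization map of $A$, and suppose that $\nu^{-1}(Z_V)$ has a component of dimension $d-1$. At a general point of this component both it and the normalization are smooth, $\nu$ restricts to an immersion on it, and $\nu^*I$ is a power of its ideal. So there are local coordinates $t_1,\dots,t_d$ such that $t_2,\dots,t_d$ are pulled back from $V$, and $\nu^*I$ is generated by $t_1^e=\nu^*h$ for some $h\in I$ and $e\geq1$.

Where $t_1\neq0$ the map $\nu$ is an isomorphism onto an open part of a leaf, so Poisson brackets are defined. For $a,b\geq2$ the bracket $\{t_a,t_b\}$ is pulled back from $V$, and
\begin{align*}
e\,t_1^{e-1}\{t_a,t_1\}=\{t_a,\nu^*h\}\in\nu^*I=(t_1^e).
\end{align*}
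Thus all brackets of the coordinates extend holomorphically, and those involving $t_1$ are divisible by $t_1$. So is their Pfaffian $\operatorname{Pf}$. The volume is a multiple of $\int|\operatorname{Pf}|^{-2}$, which is infinite. This is a contradiction.

\smallskip
\noindent\textsl{Step 2: extension from one branch.}
Let $A'$ be an irreducible component of the germ of $A$ at $0$, and shrink $V$ so that $A'$ is analytic in $V$. Put $A^\circ=A'\setminus Z_V$. By Step 1 and the second Riemann extension theorem, every holomorphic function on $A^\circ$ extends to the normalization of $A'$. The restriction map is thus a continuous bijection of Fr\'echet spaces, hence an isomorphism. Consequently there are a compact set $C\subset A^\circ$, a constant $c$ and a neighborhood $V'$ of $0$ with
\begin{align}
\sup_{A^\circ\cap V'}|h|\leq c\,\sup_C|h|\qquad\text{for all }h\in\OO(A^\circ).
\label{max}
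\end{align}
We now argue as in the Cartan--Thullen theorem. The map $f$ is holomorphic on a neighborhood of $C$ in $V$, so its Taylor coefficients satisfy $|\partial^\alpha f|/\alpha!\leq c'r^{-|\alpha|}$ on $C$ for some $c',r>0$. Each of these coefficients is a holomorphic function on $A^\circ$. By (\ref{max}), the Taylor series of $f$ at any $a\in A^\circ\cap V'$ converges on the polydisc of radius $r$ about $a$.

Let $V''$ be the polydisc of radius $r/2$ about $0$. As $A'$ is irreducible at $0$, we may shrink $V'$ so that $V'\subset V''$ and $A^\circ\cap V'$ is connected. The sum of the Taylor series at $a$ is then a holomorphic map on $V''$. It is locally constant as a function of $a$, hence independent of $a$. This extends $f$ from $A^\circ$ to a neighborhood of $0$. The extension is a Casimir map by the identity theorem.

\smallskip
\noindent\textsl{Step 3: there is no other branch.}
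The extension vanishes on $A'$ and is a submersion along $A^\circ$. So $A'$ is an irreducible component of the germ $f^{-1}(0)$, and it can meet the other components only in $A'\cap Z_V$. By Step 1 and (B) there are no other components. On any irreducible component of the germ of $A$, the part outside $Z_V$ is dense and lies in a single leaf, so $f$ is constant there and equal to $f(0)=0$. We conclude that $A=A'=f^{-1}(0)$ near $0$. In particular the extension agrees with the given germ along all of $S$ near $0$.

Property ii) holds near $0$ by Step 1 and the upper semicontinuity of fiber dimension. It does not depend on the chart, since it says that $Z$ meets the fibers in real codimension at least $2k+4$ in $M$. Finally, neither $Z_V$ nor the critical set contains a hypersurface through $0$, because such a hypersurface would meet $A$ in dimension at least $d-1$. So (\ref{jac}) holds near $0$, and this gives i).
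\end{proof}

\subsubsection{Vanishing cycles}

Next we show that the critical points of such a map can be detected by integrating $\omega$.

\begin{prop}
\label{vanishing}
Let $f:M\to X$ be a Casimir map to a complex manifold of dimension $k$, satisfying i) and ii) of Proposition \ref{closure} with $W=M$. Suppose that each $f^{-1}(x)\setminus Z$ has finite volume and that $Z\neq\emptyset$. Then there are a connected open set $O\subset X$ and a continuous family of $2$--cycles $c_x\subset f^{-1}(x)\setminus Z$, $x\in O$, such that $\Pi(x)=\int_{c_x}\omega$ is real analytic on $O$ but is not the restriction of a smooth function on $X$.
\end{prop}

\begin{proof}
Take a chart centered at a point of $Z$ whose type is minimal among the points of $Z$. Then $\sigma$ vanishes on all of $Z_V$. We may assume that $f$ maps the chart into a coordinate patch.

We first bound the codimension of $Z_V$, adapting an argument of Beauville \cite[Section 1]{Be}. On $V\setminus Z_V$ there is an exact sequence of trivial bundles
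\begin{align*}
0\longrightarrow\OO^k\xrightarrow{\ df^*\ }T^*V\xrightarrow{\ \sigma\ }TV\xrightarrow{\ df\ }\OO^k\longrightarrow0.
\end{align*}
If $Z_V$ had codimension at least $4$, then (C) would give $H^1(V\setminus Z_V,\ker df)=0$. The coordinate vector fields on $X$ would lift to $V\setminus Z_V$, and the lifts would extend to $V$. Then $f$ would be a submersion, contrary to i). Hence $Z_V$ has a component of dimension at least $d+k-3$.

Move the origin to a general point of this component, where $Z_V$ is smooth and $f|_{Z_V}$ has constant rank. This rank is at most $k-1$ by i), and the fibers have dimension at most $d-2$ by ii). Both bounds must therefore be attained. So we can choose local coordinates on $X$, and coordinates $(y,v,z)\in\C^3\times\C^{d-2}\times\C^{k-1}$ on $V$, with
\begin{align*}
Z_V=\{y=0\},\qquad f=(z,g(y,v,z)),\qquad g(0,v,z)=0.
\end{align*}
By (\ref{jac}), the form $\varpi^{d/2}$ on the fibers is a unit times $dy\wedge dv/dg$. It is square integrable on $f^{-1}(0)\setminus Z_V$. Apply the theorems of Sard and Fubini to the projection of this manifold to the variable $v$. For almost all small $v$, the surface $\{g(\cdot,v,0)=0\}$ has an isolated singularity at $y=0$ and $dy/dg$ is square integrable on it. By (D) it has multiplicity $2$. The right side of (\ref{jac}) therefore vanishes to order exactly one at $(0,v,0)$. The left side vanishes there to order at least $d/2$, because $\sigma$ vanishes. Hence $d=2$, and there is no variable $v$.

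Change the coordinates $y$ so that $g_0=g(\cdot,0)$ is a polynomial as in (D). By (E) there is a cycle $c$ in $\{g_0=1\}$ with $\int_c dy/dg_0\neq0$. For small $t=se^{i\theta}$, let $c_t\subset\{g_0=t\}$ be its image under $y^i\mapsto t^{q_i}y^i$. These cycles shrink to the origin as $s\to0$, and the scaling multiplies $dy/dg_0$ by $t^\mu$. Thus
\begin{align*}
\int_{c_t}\varpi=\kappa\,t^\mu(1+o(1)),\qquad\kappa\neq0.
\end{align*}
Fix $\theta$ such that $\kappa e^{i\mu\theta}$ is not real. Since $f$ is a submersion along the cycles, the family extends from the ray $\{(0,se^{i\theta}):0<s<s_0\}$ to a tubular neighborhood $O$ of that ray in $X$. Integrals of the relative holomorphic form $\varpi$ over these cycles are holomorphic on $O$, so $\Pi$ is real analytic. Along the ray $\Pi$ is asymptotic to a nonzero multiple of $s^\mu$ with $0<\mu<1$. No smooth function on $X$ behaves in this way.
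\end{proof}

\subsection{A stability theorem}
\label{sec:stab}

Let $U$ be a generalized complex manifold with boundary and $K$ a compact subset of its interior. We consider the following condition.
\begin{align}
\text{Each point of $U\setminus K$ is joined to $\partial U$ by a path in its leaf which avoids $K$.}
\label{path}
\end{align}

\begin{thm}
\label{stability}
Assume (\ref{path}). Let $Q\subset U$ be open and let $f:Q\to X$ be a fibration over a connected base. Suppose that the fibers $F_x$ have nonempty connected boundary, and that at least one of them is disjoint from $K$. Let $\wt U$ be any surgery supported in $K$, and let $\wt F_x$ be the leaf of $\wt U$ containing $\partial F_x$. Then the $\wt F_x$ are the fibers of a fibration $\wt f:\wt Q\to X$ on an open subset of $\wt U$, and
\begin{align*}
\wt F_x\setminus\wt K=F_x\setminus K,\qquad\vol\wt F_x=\vol F_x.
\end{align*}
\end{thm}

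\begin{proof}
We work in the component of $\wt U$ containing $\partial Q$. Its generic type is $k=\dim X$, and $Z$ will refer to this component. Call $x\in X$ \textsl{good} if $\wt F_x$ is compact and its boundary is exactly $\partial F_x$. For good $x$, condition (\ref{path}) gives $\wt F_x\setminus\wt K=F_x\setminus K$. Since $f$ is proper, there is a ball $X_0\subset X$ over which the fibers miss $K$. Its points are good. Let $G$ be the component of the interior of the good set that contains $X_0$. We will show that $G$ is closed.

\smallskip
\noindent\textsl{Step 1: holonomy.}
Let $x_0\in\overline G$. Choose a transversal to the leaves inside $\partial Q$, identified by $f$ with a neighborhood of $x_0$. The holonomy of a loop in $\wt F_{x_0}$ is a holomorphic map on a ball about $x_0$. It fixes every good point, because the corresponding leaf meets the transversal only once. So it fixes a nonempty open set and is the identity. Hence $f$ continues from the boundary to a germ of a Casimir submersion along $\wt F_{x_0}$. Moreover, each compact domain in $\wt F_{x_0}$ can be displaced smoothly into the leaves $\wt F_x$ with $x$ near $x_0$.

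For $x_0\in G$ the leaf is compact, and Reeb's local stability theorem shows that the $\wt F_x$ with $x\in G$ form a fibration $\wt f$ over $G$.

\smallskip
\noindent\textsl{Step 2: volumes and periods.}
The fibrations $f$ and $\wt f$ coincide over $X_0$. By Lemma \ref{periods} we get $\vol\wt F_x=\vol F_x$ on all of $G$. Also, every germ of a period of $\wt f$ at a point of $G$ is the germ of a period of $f$. Indeed, continue it analytically along a path in $G$ ending in $X_0$. There it is a period of $f$, and it remains one when continued back.

\smallskip
\noindent\textsl{Step 3: the limit leaf.}
Let $x_i\in G$ converge to $x_0\in X$, and put $S=\wt F_{x_0}$. Displacing compact domains as in Step 1, we find
\begin{align*}
\vol S\leq\lim\vol\wt F_{x_i}=\vol F_{x_0}<\infty.
\end{align*}
We also find that every point of $S$ is a limit of points of the $\wt F_{x_i}$. Together with (\ref{path}) this gives $\overline S\setminus\wt K=F_{x_0}\setminus K$. In particular $\overline S$ is compact.

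Apply Proposition \ref{closure} in the interior of $\wt U$, and use $f$ near the boundary. We obtain a Casimir map $h$ to $X$ on a neighborhood of $\overline S$, with $h^{-1}(x_0)=\overline S$. The image under $h$ of the frontier of a smaller compact neighborhood misses some ball $X'$ about $x_0$. After shrinking $X'$, we thus have a connected open neighborhood $W$ of $\overline S$ such that
\begin{align}
h:W\to X' \text{ is proper},\qquad \partial W=\partial Q\cap f^{-1}(X'),\qquad h=f\text{ near }\partial W.
\label{proper}
\end{align}

The set $\Delta=h(Z\cap W)$ of critical values is closed. In the charts, $Z_V$ is a countable union of complex manifolds on which $h$ has constant rank less than $k$. So $\Delta$ has Hausdorff codimension at least $2$, and $X'\setminus\Delta$ is open, dense and connected. For $x\in X'\setminus\Delta$ the fiber $h^{-1}(x)$ is a finite union of compact leaves and has boundary $\partial F_x$, so $x$ is good. As $X'$ meets $G$, it follows that $X'\setminus\Delta\subset G$.

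The closed set $h^{-1}(\Delta)$ also has Hausdorff codimension at least $2$, since $Z$ does and $h$ is a submersion off $Z$. Its complement in $W$ is therefore connected. This complement is a fiber bundle over $X'\setminus\Delta$, in which the union of the leaves $\wt F_x$ is open and closed. Hence $h^{-1}(x)=\wt F_x$ for $x\in X'\setminus\Delta$. By Step 2 these fibers have volume $\vol F_x$. Displacing compact domains once more, we see that $h^{-1}(x)\setminus Z$ has finite volume for every $x\in X'$.

\smallskip
\noindent\textsl{Step 4: absence of critical points.}
Suppose that $Z\cap W\neq\emptyset$. Proposition \ref{vanishing}, applied to the interior of $W$, gives a real analytic function $\Pi$ on a connected open set $O\subset X'$. Near a point of $O\setminus\Delta$ it is a period of $\wt f$, hence a period of $f$ by Step 2. But periods of $f$ extend real analytically to the whole ball $X'$. By the identity theorem $\Pi$ is the restriction of a smooth function on $X'$, a contradiction.

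Thus $\Delta$ is empty and $x_0\in X'\subset G$. As $X$ is connected we get $G=X$, and the theorem follows from Steps 1 and 2.
\end{proof}

\noindent
For the flat model we can determine the surgery completely.

\begin{thm}
\label{rigid}
Let $m,k\geq1$, and give $\R^{2m}\times\C^k$ the product of the standard symplectic and complex structures. Every connected manifold $\wt M$ obtained from it by a surgery is isomorphic to $\R^{2m}\times\C^k$.
\end{thm}

\begin{proof}
Write $(s,z)$ for the coordinates and enlarge the support to $K=\{|s|\leq R,\ |z|\leq R\}$. Theorem \ref{stability} applies to $U=Q=\{|s|\leq2R\}$ and $f=z$. The open set $\wt Q$ is also closed in $\wt U$, because $\wt f$ is proper and its fibers over $|z|>R$ are unchanged. So $z$ extends to a Casimir submersion $\wt M\to\C^k$ whose fibers are the leaves.

Fix $z_0$ with $|z_0|>R$, and choose a connection which is the trivial one on $|s|\geq2R$. Parallel transport along rays from $z_0$ identifies $\wt M$ with $\R^{2m}\times\C^k$. The symplectic forms $\omega_z$ of the leaves equal $\omega_{st}$ for $|s|\geq2R$, and $\omega_{z_0}=\omega_{st}$. The class of $\omega_z-\omega_{st}$ in $H_c^2(\R^{2m})$ vanishes. For $m\geq2$ the group is zero, and for $m=1$ this is the equality of volumes. Moser's argument along the rays, with smooth dependence on $z$, now lets us assume that $\omega_z=\omega_{st}$ for all $z$.

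After transforming by a $2$--form we have $H=0$. As in the proof of Lemma \ref{periods}, the structure is then $e^\beta\wedge\Omega$ with $d\beta\in\I$. The complex of forms modulo $\I$ is exact in positive degrees, by the Poincar\'e lemma in $s$ followed by the Dolbeault lemma on $\C^k$. So $\beta-i\omega_{st}\equiv d\lambda$ modulo $\I$. On the fibers $\im\lambda$ is closed, hence exact. Subtracting an exact form from $\lambda$, we make it real on the fibers. Changing the coefficients of the $dz^i$, which does not affect the congruence, we make it real. The structure is then $e^{d\lambda}\wedge e^{i\omega_{st}}\wedge\Omega$, the transform of the standard one by a closed real $2$--form.
\end{proof}

\noindent
Complex and symplectic blow-ups of a point show that the theorem fails for $m=0$, $k\geq2$ and for $k=0$, $m\geq2$.

\subsection{Submanifolds of mixed type}
\label{sec:mixed}

Suppose that $M$ has constant type $k$, with symplectic foliation $\F$, and let $Y$ be a connected generalized complex submanifold. If $\xi\in N^*Y$ and $\pi(\xi)\in TY$, then $\J\xi\in N^*Y$ by (\ref{sub}). Hence
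\begin{align*}
\pi(N^*Y)\cap TY=0,\qquad N^*Y\cap\ker\pi=N^*Y\cap\J N^*Y.
\end{align*}
The space $N_2=\pi(N^*Y)$ is the symplectic orthogonal of $TY\cap T\F$ in $T\F$, so the first equality shows that it is symplectic. For any generalized complex structure, the complexified tangent space of a leaf is the intersection of the projections of $L$ and $\bar L$ to the tangent bundle. It follows that $TY\cap T\F$ is the image of the Poisson structure of $Y$. Its rank is lower semicontinuous as an image and upper semicontinuous as an intersection, so it is constant. We can therefore write
\begin{align*}
TM|_Y=TY\oplus N_1\oplus N_2,
\end{align*}
where $N_1$ is dual to the complex bundle $N^*Y\cap\J N^*Y$. Both $N_1$ and $N_2$ are oriented. Denote their real ranks by $2a$ and $2b$, and call $(a,b)$ the \textsl{normal type}. Then $Y$ is generalized Poisson if and only if $b=0$, and a generalized Poisson transversal if and only if $a=0$.

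We say that a leaf $\Lambda$ of $Y$ has \textsl{trivial holonomy in $M$} if the holonomy of $\F$ along each loop in $\Lambda$ is trivial.

\begin{thm}
\label{main}
Let $Y\subset M$ be a compact connected generalized complex submanifold of positive codimension. Suppose that the type of $M$ is constant near $Y$, and that $Y$ has a compact leaf $\Lambda$ with trivial holonomy in $M$. Then $Y$ can be blown up if and only if it is a generalized Poisson submanifold or a generalized Poisson transversal.
\end{thm}

\begin{proof}
Constant type means that $\sigma=0$ in the charts, so a generalized Poisson submanifold has Abelian conormal Lie algebras. The ``if'' part is thus Theorem \ref{known}. From now on let $a,b\geq1$ and $l=a+b$.

\smallskip
\noindent\textsl{The neighborhood.}
Embed a small open disc bundle $\{|n_1|<r\}$ of $N_1$ as a submanifold $Y_1\supset Y$ transverse to $\F$. Extend $N_2$ to a subbundle of $T\F|_{Y_1}$ and apply a leafwise exponential map. For small $r$ this gives a tubular neighborhood
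\begin{align*}
U=\{|n_1|<r,\ |n_2|\leq r\}\subset N_1\oplus N_2
\end{align*}
in which the fibers of the disc bundle $U\to Y_1$ lie in leaves. So $\partial U=\{|n_2|=r\}$ is transverse to $\F$, and the leaves of $U$ are the preimages of the leaves of the induced foliation on $Y_1$. The latter restricts on $Y$ to the symplectic foliation of $Y$.

By Reeb's local stability theorem, $\Lambda$ has a neighborhood $\Lambda\times X$ in $Y_1$, with $X$ connected, whose leaves are the sets $\Lambda\times\{x\}$. On its preimage $Q\subset U$ we get a fibration $f:Q\to X$. The fibers are oriented $2b$--disc bundles over $\Lambda$. Their boundary is nonempty and connected because $b\geq1$.

We have $Y\cap Q=\Lambda\times X_Y$ for a submanifold $X_Y\subset X$ of codimension $2a>0$. Choose a closed $2a$--disc $X_\perp\subset X$ which meets $X_Y$ transversally, and only at its center. Then choose $0<\epsilon<r$ so small that
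\begin{align*}
K=\{|n_1|\leq\epsilon,\ |n_2|\leq r/2\}
\end{align*}
misses $f^{-1}(\partial X_\perp)$. Condition (\ref{path}) holds, as one sees by moving $n_2$ radially outwards.

Suppose that $Y$ can be blown up. There is then a blow-up $p:\wt U\to U$ which is a surgery supported in $K$. Theorem \ref{stability} gives a fibration $\wt f:\wt Q\to X$. Put
\begin{align*}
P=\wt f^{-1}(X_\perp),\qquad\partial_1P=\wt f^{-1}(\partial X_\perp),\qquad\partial_2P=P\cap\partial\wt U.
\end{align*}
The boundary $\partial P=\partial_1P\cup\partial_2P$ lies outside $\wt K$, where $p$ is the identity. As $X_\perp$ is a disc, $P\cong X_\perp\times F$, where $F$ is one of the unchanged fibers over $\partial X_\perp$. Thus $P$ is an oriented $2l$--disc bundle over $\Lambda$. With real coefficients, and since $l\geq2$,
\begin{align}
H^2(P,\partial P)=0.
\label{H2}
\end{align}

\smallskip
\noindent\textsl{The Thom class.}
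Let $\tau\in H^{2l}(U,U\setminus Y)$ be the Thom class of $Y$. We compute the restriction of $p^*\tau$ to $(P,\partial P)$ in two ways.

First, $H^*(\wt U,E)\cong H^*(U,Y)=0$, so every class on $E$ extends to $\wt U$. By the Thom isomorphism for $E$, the class $p^*\tau\in H^{2l}(\wt U,\wt U\setminus E)$ is the product of a class on $\wt U$ with the Thom class $\tau_E\in H^2(\wt U,\wt U\setminus E)$. By (\ref{H2}) it restricts to zero on $(P,\partial P)$.

Second, $\tau=\tau_1\cup\tau_2$, where $\tau_1\in H^{2a}(U,\{n_1\neq0\})$ and $\tau_2\in H^{2b}(U,\{n_2\neq0\})$ come from the Thom classes of $N_1$ and $N_2$. Their pull-backs restrict to classes in
\begin{align*}
H^{2a}(P,\partial_1P)\cong H^{2a}(X_\perp,\partial X_\perp)\cong\R,\qquad H^{2b}(P,\partial_2P)\cong H^{2b}(F,\partial F)\cong\R.
\end{align*}
For $\lambda\in\Lambda$, lift the disc $\{\lambda\}\times X_\perp\subset Y_1$ to $\partial_2P$. On the lifted disc $p^*\tau_1$ takes the value $\pm1$, because $X_\perp$ meets $X_Y$ once and transversally. On a fiber of the disc bundle $F\to\Lambda$, inside $\partial_1P$, the class $p^*\tau_2$ takes the value $\pm1$. So both classes are nonzero. By the K\"unneth formula their product in $H^{2l}(P,\partial P)$ is nonzero, which contradicts the first computation.
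\end{proof}

\begin{ex}
A point around which $M^{2n}$ has constant type $k$ can be blown up if and only if $k=0$ or $k=n$. For $n=2$ this recovers the example in \cite[Section 3.3]{BCL}.
\end{ex}

\begin{ex}
In a manifold of constant type, the theorem applies whenever $Y$ has a compact simply connected leaf, for instance when $Y$ is of complex type. It also applies when $Y$ is of symplectic type with finite holonomy in $M$, since a blow-up lifts to a finite cover of a tubular neighborhood.

In particular, let $Y'$ be a compact connected complex submanifold of a complex manifold $M'$, and $Y''$ a compact connected symplectic submanifold of a symplectic manifold $M''$, both of positive codimension. Each can be blown up, but $Y'\times Y''\subset M'\times M''$ cannot.
\end{ex}

\subsection{Semisimple points}
\label{sec:ss}

Theorem \ref{stability} allows the type of $U$ to change outside $Q$. We use this to treat a class of points at which the type is not locally constant. Recall that the \textsl{isotropy Lie algebra} at a point is the kernel of $\pi$. In a chart centered there, it is the complex Lie algebra given by the linear part of $\sigma$.

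\begin{thm}
\label{semisimple}
A point whose isotropy Lie algebra $\g$ is nonzero and semisimple cannot be blown up.
\end{thm}

\begin{proof}
A holomorphic Poisson structure with semisimple linear part at a zero is linearizable \cite{Co}. So we may work near the origin of $\R^{2j}\times\g^*$. Let $k$ be the rank of $\g$, and let $f:\R^{2j}\times\g^*\to\C^k$ be given by homogeneous generators of the invariant polynomials. We use the following facts from \cite{Ko}. The critical set of $f$ is $Z$, and each fiber is the closure of its part outside $Z$. Over the complement of the discriminant hypersurface $\Delta$, each fiber is the product of $\R^{2j}$ with one regular semisimple orbit, and so is homotopy equivalent to the flag manifold.

The volumes of these orbits inside a fixed ball are uniformly bounded. Indeed, Grothendieck's simultaneous resolution \cite[Ch.~3]{ChG} is a smooth family of holomorphic symplectic manifolds with a proper map to $\g^*$, and each regular semisimple orbit is the symplectomorphic image of a member of the family.

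\smallskip
\noindent\textsl{The general fibers.}
Let $r$ be a Euclidean norm on $\R^{2j}\times\g^*$ and let $\epsilon$ be small. The leaves in $f^{-1}(0)$ are cones, so $\pi(dr)\neq0$ on $f^{-1}(0)\cap\{r=\epsilon\}$. By compactness and homogeneity, $\pi(dr)\neq0$ on $f^{-1}(X)\cap\{r\geq\epsilon\}$ for a small ball $X$ about $0$. Put
\begin{align*}
U=f^{-1}(X)\cap\{r\leq2\epsilon\},\qquad K=f^{-1}(\tfrac12\overline X)\cap\{r\leq\epsilon\},\qquad Q=U\setminus f^{-1}(\Delta).
\end{align*}
Condition (\ref{path}) holds. Points with $r>\epsilon$ can be moved outwards in their leaves, and the remaining points of $U\setminus K$ lie on unbounded leaves which miss $K$. The fibers $F_x$ of $Q$ are deformation retracts of the full fibers. Their dimension exceeds that of the flag manifold by at least $2$, so duality gives
\begin{align}
H^0(F_x,\partial F_x)=H^1(F_x,\partial F_x)=0.
\label{low}
\end{align}
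In particular $\partial F_x$ is nonempty and connected.

Suppose that $\wt U$ is a blow-up of the origin supported in $K$, and let $Z$ now refer to $\wt U$. Theorem \ref{stability} gives a fibration $\wt f:\wt Q\to X\setminus\Delta$ with fibers of bounded volume.

\smallskip
\noindent\textsl{The special fibers.}
Let $U^\circ$ be the union of the leaves of $\wt U$ which meet $\partial\wt U\setminus Z$. It is open, and by (\ref{path}) it contains $\wt U\setminus(\wt K\cup Z)$. Continue $f$ from the boundary along paths in these leaves. Each continuation agrees with $\wt f$ on the dense open set where its value is not in $\Delta$. Hence they all agree, and they define a Casimir submersion $\wt f:U^\circ\to X$ with $\wt f^{-1}(X\setminus\Delta)=\wt Q$. Its fibers $S_x$ have finite volume, by displacement of compact domains. Their closures are compact and coincide with the fibers of $f$ outside $\wt K$.

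Fix $x\in X$. As in (\ref{proper}), Proposition \ref{closure} gives a proper Casimir map $h:W\to X'$ with $h^{-1}(x)=\overline{S_x}$, where $\partial W=\partial U\cap f^{-1}(X')$ and $h=f$ near $\partial W$. For $x'\in X'$ each leaf in $S_{x'}$ meets the compact fiber $h^{-1}(x')$, and so is contained in it. Hence, as $x'\to x$, all limit points of $\overline{S_{x'}}$ lie in $\overline{S_x}$. The fibers over $X\setminus\frac12\overline X$ are unchanged, so it follows that $\bigcup_x\overline{S_x}$ is closed in $\wt U$.

This union meets the connected set $\wt U\setminus Z$ in the open set $U^\circ$. Therefore $U^\circ=\wt U\setminus Z$ and $\wt U=\bigcup_x\overline{S_x}$. By part ii) of Proposition \ref{closure}, $Z$ has real codimension at least $4$.

\smallskip
\noindent\textsl{The exceptional class.}
Regard $\tau_E$ as a class in $H^2(\wt U,\partial\wt U)$. By (\ref{low}) and the Leray spectral sequence, $H^2(\wt Q,\partial\wt Q)$ is the space of flat sections of the local system $H^2(\wt F_x,\partial\wt F_x)$ on the connected set $X\setminus\Delta$. Some fibers miss $E$, so $\tau_E$ restricts to zero on $(\wt Q,\partial\wt Q)$.

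Let $U'=U^\circ\setminus\wt f^{-1}(\Delta_{\rm sing})$. Then $R=U'\setminus\wt Q$ is a closed cooriented submanifold of $U'$ of codimension $2$, and each of its components meets the boundary. The Gysin sequence
\begin{align*}
0=H^0(R,\partial R)\longrightarrow H^2(U',\partial U')\longrightarrow H^2(\wt Q,\partial\wt Q)
\end{align*}
shows that $\tau_E$ vanishes on $U'$. The complement of $U'$ is a countable union of submanifolds of codimension at least $4$, so a projective line in $E$ can be deformed into $U'$. But $\tau_E$ takes the value $-1$ on such a line, a contradiction.
\end{proof}

\subsection{A remark on the hypotheses}
\label{sec:ex}

Suppose that for every neighborhood of $Y$ there is a diffeomorphism $\phi$, with compact support in that neighborhood, such that $\phi(Y)$ is a generalized Poisson transversal. Then $Y$ can be blown up: one blows up $\phi(Y)$ and composes the blow-down map with $\phi^{-1}$. This observation shows that each of the three hypotheses of Theorem \ref{main} is needed.

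\begin{ex}[Holonomy]
\label{holonomy}
Let $a,b\geq1$ and let $T$ be a compact complex torus with linear coordinates $u^1,\dots,u^a$. On $M=T\times\C^a\times\R^{2b}$ consider
\begin{align*}
\rho=e^{i\omega}\wedge\Omega,\qquad\omega=\frac i2\sum_jdu^j\wedge d\bar u^j+\omega_{st},\qquad\Omega=\bigwedge_{j=1}^a(dz^j+z^jdu^j).
\end{align*}
We have $d\rho=-\sum_jdu^j\wedge\rho$ and $\omega^{a+b}\wedge\Omega\wedge\bar\Omega\neq0$. So $\rho$ defines a generalized complex structure of constant type $a$. Put $Y_c=T\times\{(c,\dots,c)\}\times\{0\}$. The torus $Y_0$ is a symplectic submanifold of the leaf $\{z=0\}$. It is thus a generalized complex submanifold of normal type $(a,b)$, consisting of one compact leaf. For $c\neq0$ we have $\Omega|_{Y_c}=c^a\,du^1\wedge\dots\wedge du^a$. Hence $TY_c$ is complementary to the leaves, and $Y_c$ is a generalized Poisson transversal. It follows that $Y_0$ can be blown up.
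\end{ex}

\begin{ex}[Compactness of the leaf]
In Example \ref{holonomy} replace $T$ by $\C^{a+1}/\Gamma$, with an extra coordinate $v$ and a lattice $\Gamma$ meeting $\{v=0\}$ trivially. Keep $\omega$ and replace $\Omega$ by $dv\wedge\Omega$. The same computation shows that $Y_0$ has normal type $(a,b)$ and can be blown up. Its leaves are now copies of $\C^a$, so all of them have trivial holonomy in $M$.
\end{ex}

\begin{ex}[Constant type]
The origin of $\R^2\times(\C^2,\,w\,\partial_w\wedge\partial_z)$ has type $2$ in real dimension $6$, so it is neither generalized Poisson nor a transversal. It is a limit of points of symplectic type, and so it can be blown up.
\end{ex}

\noindent
Thus for every normal type $(a,b)$ with $a,b\geq1$, some submanifolds can be blown up and others cannot, already among manifolds of constant type. The normal type alone cannot decide the question raised in \cite{BCL}. We do not know a necessary and sufficient condition when the holonomy is arbitrary. For points, the remaining question is whether, in a manifold of positive generic type, a point that can be blown up must be of complex type with degenerate isotropy Lie algebra. Theorems \ref{main} and \ref{semisimple} confirm this for regular points and for semisimple ones.

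\end{document}
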